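\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sm}{\setminus}
\newcommand{\eps}{\varepsilon}
\newcommand{\concat}{{}^\smallfrown}
\newcommand{\res}{\mathord\upharpoonright}
\newcommand{\I}{{\boldsymbol{I}}}
\newcommand{\II}{{\boldsymbol{I}\kern-0.05cm\boldsymbol{I}}}
\newcommand{\zf}{\mathsf{ZF}}
\newcommand{\dc}{\mathsf{DC}}
\newcommand{\ad}{\mathsf{AD}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\diam}{diam}

\title[The no-$\beta$ McMullen game in infinite dimensions]
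{The no-$\beta$ McMullen game in infinite dimensions and the open dihypergraph dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The no-$\beta$ McMullen game is obtained from McMullen's absolute game by dropping the quantitative bounds on the radii. Crone, Fishman and Jackson showed that for a strictly convex norm on $\R^d$ it is equivalent to the perfect set game, and asked what happens in infinite dimensions. We characterize the winning sets of both players in every separable strictly convex Banach space. Our main result is that in Hilbert space the game is universal: for analytic dihypergraphs, every instance of the open dihypergraph dichotomy of Carroy, Miller and Soukup is an instance of the game. The determinacy of the game in $\ell_2$ is equivalent to this dichotomy. It follows from $\ad$, implies that all sets of reals have the Baire property, and does not follow from the perfect set property. We also show that a separable, reflexive, smooth and strictly convex space is finite dimensional iff its game is equivalent to the perfect set game, and we answer negatively the question of Crone, Fishman and Jackson on compact strictly convex subsets of $\ell_2$. Finally, we give a separable space for which $\ad$ does not imply the determinacy of the game.
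\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

Let $X$ be a Banach space and $A\subseteq X$ a target set. In the no-$\beta$ McMullen game $G_X(A)$ two players take turns choosing closed balls $B_n=B(x_n,\rho_n)$ of positive radius, $\I$ at the even stages and $\II$ at the odd stages. The only restriction on $\II$ is that $\rho_{2n+1}<\rho_{2n}$. We think of $B_{2n+1}$ as being deleted, and $\I$ must continue with a ball $B_{2n+2}\subseteq B_{2n}\sm B_{2n+1}$. The run goes to $\I$ if $\bigcap_n B_{2n}$ meets $A$, and to $\II$ otherwise. We say that a player \emph{wins} the game if that player has a winning strategy.

Our base theory is $\zf+\dc$, so the results apply both under choice and under the axiom of determinacy, $\ad$. All Banach spaces are real, non-zero and separable. By reflexive we mean that bounded sequences have weakly convergent subsequences.

The game descends from McMullen's absolute game \cite{McMullen}, where a parameter $\beta$ controls the radii of both players. Fishman, Reams and Simmons \cite{FRS} lifted this control for $\I$, and Crone, Fishman and Jackson \cite{CFJ} lifted it for both. They proved in \cite[Theorem 2]{CFJ} that for finite dimensional, strictly convex $X$ the game is \emph{equivalent to the perfect set game} of Davis \cite{Davis}. That is, $\II$ wins exactly on the countable sets, and $\I$ wins exactly on the sets having a perfect subset. They obtained the same conclusion for polytopes and for planar convex bodies. Their proofs divide the directions into finitely many cones, which ties them to finite dimensions. In a general Banach space they showed only that a set on which $\I$ wins has a perfect subset \cite[Fact 5]{CFJ}. They also presented an example of Simmons, which shows that their geometric results fail for the unit ball of $\ell_2$, and asked whether their theorems survive for compact strictly convex subsets of $\ell_2$ \cite[Question 3]{CFJ}.

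We will see that in infinite dimensions the game expresses much more than the perfect set property. The first step is to find what replaces countability. For $S\subseteq X$, let $\rad S$ be the infimum of the radii of the balls containing $S$. The following is a variant of the notion of a good copy from \cite{CFJ}.

\begin{definition}
A ball $Q=B(c,\rho)$ is \emph{tight} for $F\subseteq X$ if $\rad(F\cap Q^\circ)=\rho$. The set $F$ is \emph{thin} if no ball is tight for it, and \emph{$\sigma$-thin} if it is a countable union of thin sets.
\end{definition}

\begin{theorem} \label{thm:sc}
Let $X$ be strictly convex and $A\subseteq X$. Then $\II$ wins $G_X(A)$ iff $A$ is $\sigma$-thin, and $\I$ wins $G_X(A)$ iff $A$ has an analytic subset which is not $\sigma$-thin. The game is determined if $A$ is analytic, and under $\ad$ it is determined for all $A$.
\end{theorem}

To state the main result we recall the dichotomy of Carroy, Miller and Soukup \cite{CMS}. A \emph{dihypergraph} on a Polish space $Y$ is a set $H\subseteq Y^\omega$ of non-constant sequences. It is \emph{box-open} if it is open in the box topology, and \emph{analytic} if it is analytic in the product topology. A set $F$ is \emph{independent} if $F^\omega\cap H=\emptyset$. For box-open $H$, the closure of an independent set is independent. We write $[u]$ for the set of infinite extensions of a finite sequence $u$. The \emph{open dihypergraph dichotomy} for a box-open $H$ and a set $A\subseteq Y$ says that one of the following holds.
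\begin{enumerate}
\item[(i)] $A$ is a countable union of independent sets.
\item[(ii)] There is a continuous $g\colon\omega^\omega\to A$ such that $(g(y_n))_n\in H$ whenever $u\in\omega^{<\omega}$ and $y_n\in[u\concat n]$ for all $n$.
\end{enumerate}

\begin{fact}[{\cite[Theorems 1.1 and 1.3]{CMS}}] \label{cms}
If $H$ is box-open, and either $A$ is analytic or $\ad$ holds, then exactly one of (i) and (ii) is true.
\end{fact}

Since the range of $g$ is analytic, it follows that for arbitrary $A$, (ii) holds iff (i) fails for some analytic subset of $A$. Already for Borel $H$ the dichotomy contains the perfect set property, Feng's open graph dichotomy \cite{Feng}, Kechris' $K_\sigma$ dichotomy \cite{Kechris} and the Baire property. Our main theorem says that all of its analytic instances occur in the game played with the round balls of Hilbert space.

\begin{theorem} \label{thm:main}
Let $H$ be a non-empty, analytic, box-open dihypergraph on a Polish space $Y$. There are a closed set $D\subseteq\ell_2$ and a continuous surjection $\pi\colon D\to Y$ such that for every $A\subseteq Y$, $\II$ wins $G_{\ell_2}(\pi^{-1}(A))$ iff \textup{(i)} holds, and $\I$ wins $G_{\ell_2}(\pi^{-1}(A))$ iff \textup{(ii)} holds.
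\end{theorem}

By \cite{CFJ}, the determinacy of the game in Euclidean $\R^d$ is just the perfect set property. We can now identify its strength in $\ell_2$.

\begin{corollary} \label{cor:main}
The following are equivalent.
\begin{enumerate}
\item[(a)] $G_{\ell_2}(A)$ is determined for all $A\subseteq\ell_2$.
\item[(b)] $G_X(A)$ is determined for all strictly convex $X$ and all $A\subseteq X$.
\item[(c)] The open dihypergraph dichotomy holds for all analytic box-open dihypergraphs on Polish spaces, and all sets.
\end{enumerate}
These statements imply that every set of reals has the Baire property.
\end{corollary}

\begin{remark}
Schlicht and Szir\'aki \cite{SS} showed that the dichotomy holds in Solovay's model, so (a) is consistent relative to an inaccessible cardinal. On the other hand, Di Prisco and Todorcevic \cite{DPT} showed that all sets of reals still have the perfect set property after a generic selective ultrafilter is added to a Solovay model. The ultrafilter lacks the Baire property. So in their model the game is determined in every Euclidean $\R^d$ but not in $\ell_2$.
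\end{remark}

Our next result is a converse to the theorem of Crone, Fishman and Jackson. We say that $X$ is \emph{uniformly convex in every direction} (see \cite{DJS}) if for $v\ne0$ there is no sequence $y_n$ such that $\|y_n\|$, $\|y_n+v\|$ and $\|y_n-v\|$ converge to the same real number.

\begin{theorem} \label{thm:dim}
Suppose $X$ and $X^*$ are strictly convex, and $X$ is either reflexive or uniformly convex in every direction. Then $G_X$ is equivalent to the perfect set game iff $X$ is finite dimensional. In fact, if $X$ is infinite dimensional then it contains a thin Cantor set.
\end{theorem}

This covers all reflexive spaces with a smooth, strictly convex norm, such as $L_p$ for $1<p<\infty$. It also covers every separable space after a renorming (Remark~\ref{rem:renorm}). For $\ell_2$ itself, Simmons' example already supplies the Cantor set. In Example~\ref{ex:compact} we deduce a negative answer to \cite[Question 3]{CFJ}.

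Without strict convexity both Theorem~\ref{thm:sc} and Theorem~\ref{thm:dim} break down. In $c_0$ and $C[0,1]$, player $\I$ wins on every perfect set (Example~\ref{ex:sup}). In the other direction we have the following analog of a theorem from \cite{CFJ2} on Schmidt's game in $\R^3$.

\begin{theorem} \label{thm:ad}
Assume $\ad+V=L(\R)$ and let $X=\ell_2\oplus_2c_0$. Then $G_X(A)$ is undetermined for some $A\subseteq X$.
\end{theorem}

We fix a countable dense subset of $X$, and call a ball \emph{rational} if its center is in this set and its radius is rational. We also fix an enumeration of the rational balls.

\section{The strictly convex case} \label{sec:sc}

In this section we prove Theorem~\ref{thm:sc}. We begin with some facts which hold in every Banach space.

\begin{lemma} \label{lem:basic}
\begin{enumerate}
\item[(a)] Subsets and closures of thin sets are thin.
\item[(b)] A ball which is tight for $F$ meets $F$ and has radius at most $\diam F$.
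\item[(c)] If $Q'\subsetneq Q$ are balls, then $Q'=(1-\theta)z+\theta Q$ for some $z\in Q$ and $0<\theta<1$. If $Q'$ omits the center of $Q$, then $\theta<\frac12$.
\item[(d)] If $S\subseteq Q=B(c,\rho)$ is compact and $\rad S=\rho$, then $\rad(S\cap\partial Q)=\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because $\overline F\cap Q^\circ\subseteq\overline{F\cap Q^\circ}$, and (b) is immediate. For (c), let $Q=B(c,\rho)$ and $Q'=B(c',\rho')$, so that $\|c-c'\|\le\rho-\rho'$. Take $\theta=\rho'/\rho$ and $z=c+(c'-c)/(1-\theta)$. If $c\notin Q'$ then $\rho'<\rho-\rho'$.

If (d) fails, there is a $c'$ with $\|x-c'\|<\rho$ on $S\cap\partial Q$. On the compact set $\{x\in S\colon\|x-c'\|\ge\rho\}$ the function $\|x-c\|$ is bounded away from $\rho$. So for small $\theta>0$ we have $(1-\theta)\|x-c\|+\theta\|x-c'\|<\rho$ on all of $S$. By convexity and compactness, $\rad S<\rho$.
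\end{proof}

For the rest of the section $X$ is strictly convex.

Suppose first that $A\subseteq\bigcup_nF_n$ with each $F_n$ thin. Player $\II$ disposes of $F_n$ in two rounds. If $\I$ has just played $Q$, then $\II$ deletes the first rational ball of smaller radius which contains $F_n\cap Q^\circ$ and meets $Q$. The reply $Q'$ is a proper subset of $Q$, and $F_n\cap Q'\subseteq\partial Q$. By Lemma~\ref{lem:basic}(c) and strict convexity, $Q'\cap\partial Q\subseteq\{z\}$. Now $\II$ deletes the first legal rational ball containing $z$, and the next move of $\I$ misses $F_n$. Treating the $F_n$ in turn is a winning strategy.

Conversely, let $\tau$ be a winning strategy for $\II$. We adapt the covering argument of \cite{Davis} and \cite{Kechris}. If $p$ is a position consistent with $\tau$ which ends with a move $Q$ of $\I$ and the answer $Q'$, put $O_p=Q^\circ\sm Q'$. Let $O_\emptyset=X$. Let $W_p$ be the union of the sets $O_q$ over all one-round extensions $q$ of $p$ consistent with $\tau$. Countably many $q$ suffice to give this union. So by $\dc$ there is a countable tree $\mathcal T$ of such positions in which the successors of each $p$ already give $W_p$.

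The sets $F_p=O_p\sm W_p$, for $p\in\mathcal T$, cover $A$. Indeed, a point of $A$ outside all of them would lie in $O_p$ for every $p$ along some branch of $\mathcal T$, and that run would defeat $\tau$. Moreover, no ball $Q\subseteq O_p$ is tight for $F_p$. Otherwise $\I$ could play $Q$ at $p$, the answer of $\tau$ would miss a point of $F_p\cap Q^\circ$, and this point would be in $W_p$. By Lemma~\ref{lem:basic}(b), each point of $F_p$ therefore has a neighborhood whose intersection with $F_p$ is thin. So $A$ is $\sigma$-thin.

We turn to player $\I$. Let $\sigma$ be a winning strategy for $\I$. Consider the runs consistent with $\sigma$ in which $\II$ plays rational balls and the radii tend to $0$. These form a Borel subset of $\omega^\omega$, on which the limit point of the run is a continuous function. So the limit points form an analytic set $E\subseteq A$. Suppose $E$ were $\sigma$-thin. Let $\II$ use the strategy above for $E$, inserting after every two rounds a rational move which deletes the center of the last ball. By Lemma~\ref{lem:basic}(c) the radii tend to $0$. The limit point is then both in $E$ and outside $E$, which is absurd.

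Now suppose $g\colon\omega^\omega\to A$ is continuous and its range is not $\sigma$-thin. As in \cite{CMS}, remove from $\omega^\omega$ the basic open sets with $\sigma$-thin image. This leaves a non-empty closed set $C$ such that $g(C\cap[u])$ is not thin whenever $[u]$ meets $C$. For each such $u$ fix a ball $Q_u$ which is tight for $g(C\cap[u])$.

Let $\I$ open with $Q_\emptyset$. Suppose $\I$ has played $Q_{u_n}$ and $\II$ has deleted $Q'$. There is a $y\in C\cap[u_n]$ with $g(y)\in Q_{u_n}^\circ\sm Q'$. By Lemma~\ref{lem:basic}(b), $Q_{y\res k}$ is a legal move for all large $k$. Let $u_{n+1}$ be the first proper extension of $u_n$ for which $Q_{u_{n+1}}$ is defined and legal, and let $\I$ play this ball. The balls $Q_{u_n}$ are nested and $Q_{u_n}$ meets $g([u_n])$, so they all contain $g(\bigcup_nu_n)\in A$. Thus $\I$ wins.

The two characterizations give determinacy for analytic $A$. Determinacy under $\ad$ follows from Fact~\ref{cms} and the next lemma, which completes the proof of Theorem~\ref{thm:sc}.

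\begin{lemma} \label{lem:hyper}
There is an analytic box-open dihypergraph on $X$ whose independent sets are exactly the thin sets.
\end{lemma}

\begin{proof}
Let $(x_n)\in H$ iff there is a ball $B(c,\rho)$ which has all the $x_n$ in its interior and satisfies $\rad\{x_n\colon n\ge m\}=\rho$ for every $m$. This condition is Borel in $(c,\rho,(x_n))$, so $H$ is analytic. It is preserved when the $x_n$ are moved, within the open ball, by amounts tending to $0$. So $H$ is box-open. Thin sets are clearly independent. If $Q$ is tight for $F$, then a sequence which lists a countable dense subset of $F\cap Q^\circ$, repeating each point infinitely often, is in $H$.
\end{proof}

\section{Hilbert space} \label{sec:hilbert}

In this section we prove Theorem~\ref{thm:main} and Corollary~\ref{cor:main}. The geometry is contained in one lemma, which does not mention $H$ and is proved in the next section.

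Let $Z$ be the space of all sequences
\[
\xi=\bigl(j_0,(k_0,d_0,m_0),j_1,(k_1,d_1,m_1),\dots\bigr),\qquad j_n\in\omega^{<\omega},\quad (k_n,d_n,m_n)\in\omega^3,
\]
with the product of the discrete topologies. Let $T$ be the tree of finite initial segments of these sequences, and let $t^-$ denote the parent of a node $t$. We call a node \emph{even} or \emph{odd} according to its length. An odd node has the form $(r,j)$ with $r$ even, and its children have the form $t=(r,j,(k,d,m))$. For such a $t$ we put
\[
t^*=(r,j\concat k).
\]
Thus every non-empty even node $t$ points to a sibling $t^*\ne t^-$ of its parent.

\begin{lemma}[Embedding lemma] \label{lem:embed}
There is a homeomorphism $\phi$ of $Z$ onto a closed subset of $\ell_2$ such that the following hold for every $E\subseteq Z$.
\begin{enumerate}
\item[(a)] Suppose $r$ is even, $y\in\omega^\omega$, and for every $n$ the set $E$ meets $[t]$ for infinitely many children $t$ of $(r,y\res n)$ with $t^*=(r,y\res(n+1))$. Then $\phi(E)$ is not thin.
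\item[(b)] If $\phi(E)$ is not thin, then there are an even $r$ and a $y\in\omega^\omega$ such that $E$ meets $[(r,y\res n)]$ for all large $n$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It suffices to find $D$ and $\pi$ such that, for every $A$, (i) holds iff $\pi^{-1}(A)$ is $\sigma$-thin. For then $\pi^{-1}(A)$ has an analytic subset which is not $\sigma$-thin iff $A$ has an analytic subset for which (i) fails, as one sees by taking images and preimages under $\pi$. The theorem then follows from Theorem~\ref{thm:sc} and Fact~\ref{cms}. Pulling $H$ and $A$ back through a continuous surjection does not affect (i), so we may assume $Y=\omega^\omega$. We identify $Z$ with $\phi(Z)$.

Let $y\mapsto(f_i(y))_{i\in\omega}$ be a continuous map of $\omega^\omega$ onto $H$. Let $n\mapsto i(n)$ take every value in $\omega$ infinitely often. Put $Y_\emptyset=Y$, and for $j$ of length $n\geq1$ let $Y_j$ be the closure of $f_{i(n)}([j])$. With $\xi$ written as above, define
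\[
D=\{\xi\in Z\colon (d_0,d_1,\dots)\in Y_{j_n}\text{ for all }n\},\qquad \pi(\xi)=(d_0,d_1,\dots).
\]
Then $D$ is closed and $\pi\colon D\to Y$ is continuous. It is onto, since we may take all $j_n=\emptyset$.

Let $F\subseteq Y$ be closed and suppose $\pi^{-1}(F)$ is not thin. By Lemma~\ref{lem:embed}(b) there is a $y$ such that $F$ meets $Y_{y\res n}$ for all large $n$. As $n\to\infty$ with $i(n)=i$, these sets shrink to the point $f_i(y)$. So $f_i(y)\in F$ for all $i$, and $F$ is not independent. Since closures of independent sets are independent, (i) implies that $\pi^{-1}(A)$ is $\sigma$-thin.

Conversely, suppose $\pi^{-1}(A)$ is covered by closed thin sets $E_l\subseteq Z$, $l\in\omega$. For even $r$ let
\[
A_{l,r}=\{x\in A\colon\emptyset\ne\pi^{-1}(x)\cap[r]\subseteq E_l\}.
\]
These sets cover $A$, by the Baire category theorem applied in each fiber. We check that they are independent. If not, there are $l,r,y$ with $f_i(y)\in A_{l,r}$ for all $i$. Fix $n$, and let $x=f_{i(n)}(y)$ and $d=x(|r|/2)$. Since $x\in Y_{y\res n}$, the fiber $\pi^{-1}(x)$ meets $[(r,y\res n,(y(n),d,m))]$ for every $m$. Hence so does $E_l$. By Lemma~\ref{lem:embed}(a), $E_l$ is not thin, a contradiction.
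\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Theorem~\ref{thm:main} gives (a)$\Rightarrow$(c), Theorem~\ref{thm:sc} and Lemma~\ref{lem:hyper} give (c)$\Rightarrow$(b), and (b)$\Rightarrow$(a) is trivial.

For the last assertion (compare \cite{SS}), let $H$ consist of the sequences in $\R$ with somewhere dense range. This dihypergraph is Borel and box-open, and its independent sets are the nowhere dense sets. So by (c), every non-meager set has a non-meager analytic subset, and is therefore comeager in some interval. Given $A$, let $O$ be the union of the rational open intervals in which $A$ is comeager. Then $O\sm A$ is meager. The set $A\sm O$ is comeager in no interval, so it is meager too.
\end{proof}

\section{Embedding Lemma} \label{sec:embed}

We now prove Lemma~\ref{lem:embed}. We attach a vector $v_t$ to each node and let $\phi(\xi)$ be the sum of the vectors along $\xi$. The center of a tight ball is a limit of averages of points $\phi(\xi)$, and so assigns a weight to each node. If the $v_t$ were orthogonal, the lengths chosen below would permit no tight ball at all. We introduce two small departures from orthogonality. The first draws the points above $t$ into the ball when $t^*$ has weight. The second cancels this effect when much of the weight lies outside the grandparent $t^{--}$, which prevents finite patterns at different scales from combining to give a tight ball.

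List $T$ as $t_0=\emptyset,t_1,t_2,\dots$ so that each $t\ne\emptyset$ comes after $t^-$ and, if $t$ is even, after $t^*$. This is possible because both nodes are shorter than $t$. Let $\delta_\emptyset=\frac1{10}$, and always put $\eps_t=\delta_t^3$. For $t=t_n$ with $n\ge1$ let
\[
a_t=\eps_{t_{n-1}}^2,\qquad
\delta_t=\begin{cases}a_t&\text{if $t$ is odd,}\\ \frac14a_t\delta_{t^*}&\text{if $t$ is even.}\end{cases}
\]
Then $\delta_t\le a_t\le\eps_{t^-}^2\le10^{-6}$ for $t\ne\emptyset$, and consequently
\begin{equation} \label{eq:small}
\eps_t\le10^{-6}\delta_t\eps_{t^-}^2\quad(t\ne\emptyset),\qquad\qquad \sum_{u\text{ after }t}a_u\le2\eps_t^2\quad(t\in T).
\end{equation}

Choose vectors $v_t\in\ell_2$ with $\|v_\emptyset\|=1$ and $\|v_t\|^2=(1+2\delta_t)\eps_{t^-}^2$ for $t\ne\emptyset$, such that
\[
\ip{v_t}{v_{t^*}}=a_t\eps_{t^-}^2,\qquad \ip{v_t}{v_{t^{--}}}=4a_t\eps_{t^-}^2\qquad(t\ne\emptyset\text{ even}),
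\]
and all other pairs are orthogonal. To see that such vectors exist, note that the prescribed lengths of $v_t$, $v_{t^*}$ and $v_{t^{--}}$ are at least $\eps_{t^-}$. So the prescribed Gram matrix of the normalized vectors is $I+M$, where $M$ is symmetric and the absolute values of its entries have sum at most $10\sum_ta_t<1$. This is a bounded positive operator on $\ell_2(T)$, and we rescale the columns of its square root.

Put
\[
x_s=\sum_{u\subseteq s}v_u,\qquad\phi(\xi)=\lim_nx_{\xi\res n},\qquad K_s=\phi([s]).
\]
By \eqref{eq:small}, the ball $B(x_s,2\eps_s)$ contains $K_s$ and all $x_t$ with $t\supseteq s$. Hence $\phi$ is continuous. Siblings have orthogonal vectors, so the sets $K_t$ for distinct children $t$ of $s$ are at distance at least $\eps_s$. Thus, if $\phi(\xi_k)$ is a Cauchy sequence, each initial segment of $\xi_k$ is eventually constant. So $\phi$ is a homeomorphism onto a closed set.

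Both parts of the lemma rest on one computation. Consider a ball $Q=B(c,\rho)$ with $c\in B(x_\emptyset,2\eps_\emptyset)$, and a function $\mu\colon T\to[0,1]$ such that
\begin{equation} \label{eq:weights}
\ip{v_t}{c}=\sum_u\mu(u)\ip{v_t}{v_u}\qquad\text{for all }t.
\end{equation}
Let $U(x)=\|x-c\|^2-\rho^2$, so that $Q^\circ=\{U<0\}$. Define
\[
\lambda_s=\frac{U(x_s)+\eps_s^2}{2\eps_s^2},\qquad
b_t=\begin{cases}0&\text{if $t$ is odd,}\\ a_t\bigl(4-4\mu(t^{--})-\mu(t^*)\bigr)&\text{if $t\ne\emptyset$ is even.}\end{cases}
\]

\begin{claim}
If $t$ is a child of $s$ and $x\in K_t$, then
\begin{equation} \label{eq:fine}
\left|\frac{U(x)}{2\eps_s^2}-\bigl(\lambda_s+\delta_t+b_t-(1+2\delta_t)\mu(t)\bigr)\right|\le\frac{\delta_t}{10}.
\end{equation}
In particular,
\begin{equation} \label{eq:crude}
\left|\frac{U(x)}{2\eps_s^2}-\bigl(\lambda_s-\mu(t)\bigr)\right|\le8a_t.
\end{equation}
\end{claim}

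\begin{proof}
Since $x_t=x_s+v_t$, equation \eqref{eq:weights} gives
\[
U(x_t)=U(x_s)+\|v_t\|^2+2\sum_u\bigl(\mathbf 1_{u\subseteq s}-\mu(u)\bigr)\ip{v_t}{v_u}.
\]
The first two terms add up to $2\eps_s^2(\lambda_s+\delta_t)$. In the last term, $u=t$ contributes $-2\eps_s^2(1+2\delta_t)\mu(t)$. If $t$ is even, then $u=t^*$ and $u=t^{--}$ together contribute $2\eps_s^2b_t$. Any other $u$ with $\ip{v_t}{v_u}\ne0$ comes after $t$ and has $\ip{v_t}{v_u}\le4a_u$, so these contribute at most $16\eps_t^2$ in absolute value. Also, $U$ is $1$-Lipschitz on $B(x_\emptyset,2\eps_\emptyset)$, so $|U(x)-U(x_t)|\le2\eps_t$. Now \eqref{eq:fine} follows from \eqref{eq:small}. Since $|b_t|\le4a_t$ and $\delta_t\le a_t$, we get \eqref{eq:crude}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:embed}(a)]
Let $s_n=(r,y\res n)$. Put $\mu(u)=1$ for $u\subseteq r$, define $\mu(s_n)$ by
\[
(1+2\delta_{s_n})\mu(s_n)=\delta_{s_n}+\frac{\eps_{s_n}^2}{2\eps_r^2},
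\]
and let $\mu$ vanish elsewhere. Then $\frac12\delta_{s_n}\le\mu(s_n)\le2\delta_{s_n}$, and so $\sum_n\mu(s_n)<1$. The point
\[
c=x_r+\sum_n\mu(s_n)v_{s_n}=\Bigl(1-\sum_n\mu(s_n)\Bigr)x_r+\sum_n\mu(s_n)x_{s_n}
\]
lies in $B(x_\emptyset,2\eps_\emptyset)$ and satisfies \eqref{eq:weights}. Let $\rho^2=\|x_r-c\|^2+\eps_r^2$ and $Q=B(c,\rho)$. As the $v_{s_n}$ are orthogonal,
\[
U(x_{s_n})=-\eps_r^2+\bigl(1-2\mu(s_n)\bigr)\|v_{s_n}\|^2=-\eps_{s_n}^2.
\]
That is, $\lambda_{s_n}=0$.

Fix $n$. For infinitely many children $t$ of $s_n$ with $t^*=s_{n+1}$ we can choose a point $z_t\in\phi(E)\cap K_t$. For these $t$ we have $b_t=-a_t\mu(s_{n+1})\le-2\delta_t$, so $z_t\in Q^\circ$ by \eqref{eq:fine}. As $t$ runs through these children, $\|z_t-c\|\to\rho$ by \eqref{eq:crude}. Also $z_t\to x_{s_n}$ weakly, since the $v_t$ are bounded and orthogonal and $\|z_t-x_t\|\to0$.

Now suppose $B(c',\rho')$ contains $\phi(E)\cap Q^\circ$. Then
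\[
\rho'^2\ge\|z_t-c'\|^2\ge\|z_t-c\|^2+2\ip{z_t-c}{c-c'}.
\]
In the limit we get $\rho'^2\ge\rho^2+2\ip{x-c}{c-c'}$ for $x=x_{s_n}$. Since $x_{s_n}\to x_r$ weakly, this also holds for $x=x_r$. By averaging it holds for $x=c$, which says that $\rho'\ge\rho$. So $Q$ is tight for $\phi(E)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:embed}(b)]
Let $Q=B(c,\rho)$ be tight for $\phi(E)$, and let $S=\phi(E)\cap Q^\circ$. For each $k\geq1$, the center $c$ lies in the closed convex hull of $S_k=\{x\in S\colon U(x)>-1/k\}$. Otherwise there are a unit vector $w$ and a $\gamma>0$ with $\ip{x-c}{w}\ge\gamma$ on $S_k$. Then for small $\theta>0$ the point $c+\theta w$ is the center of a smaller ball containing both $S_k$ and $S\sm S_k$, contrary to tightness.

So there are finitely supported probability measures $\mu_k$ on $S_k$ whose barycenters converge to $c$. Passing to a subsequence, we may assume that $\mu(t)=\lim_k\mu_k(K_t)$ exists for all $t$. Then \eqref{eq:weights} holds by dominated convergence, since $\sum_u|\ip{v_t}{v_u}|<\infty$. If $\mu(t)>0$ then $K_t$ meets every $S_k$. So by \eqref{eq:crude}, for $t\ne\emptyset$,
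\begin{equation} \label{eq:mass}
\mu(t)>0\quad\Longrightarrow\quad\mu(t)\le\lambda_{t^-}+8a_t.
\end{equation}
Call a node $s$ \emph{heavy} if $\mu(s)\ge\frac12\delta_s$.

\begin{claim} \label{cl:heavy}
If $s$ is heavy then $\lambda_s\ge0$.
\end{claim}

\begin{proof}
Suppose $\lambda_s<0$. By \eqref{eq:crude}, we have $U\le\eps_s^2\lambda_s$ on $K_t$ for all but finitely many children $t$ of $s$. For large $k$ the union of these $K_t$ is $\mu_k$-null. Hence $\mu(s)$ is the sum of the $\mu(t)$ over the children $t$ of $s$. By \eqref{eq:mass} and \eqref{eq:small} this sum is at most $16\eps_s^2<\frac12\delta_s$.
\end{proof}

\begin{claim} \label{cl:neg}
If $s$ is heavy, $\xi\in[s]$ and $\phi(\xi)\in Q^\circ$, then $b_{\xi\res n}<0$ for some $n>|s|$.
\end{claim}

\begin{proof}
Suppose not. If $t=\xi\res n$ with $n>|s|$ and $t^-$ is heavy, then Claim~\ref{cl:heavy} and \eqref{eq:fine} give $(1+2\delta_t)\mu(t)\ge\frac9{10}\delta_t$, so $t$ is heavy. Thus $\xi\res n$ is heavy for all $n\ge|s|$. By Claim~\ref{cl:heavy} again, $U(x_{\xi\res n})\ge-\eps_{\xi\res n}^2$. In the limit $U(\phi(\xi))\ge0$, a contradiction.
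\end{proof}

Since $S$ has more than one point, there is a longest node $r$ with $S\subseteq K_r$. We have $\mu(r)=1$, so $r$ is heavy. Let $t$ be a child of $r$ with $\mu(t)>0$. There is another child $t'$ such that $K_{t'}$ meets $S$, and then $\lambda_r\le\mu(t')+8a_{t'}$ by \eqref{eq:crude}. Together with \eqref{eq:mass} and $\mu(t)+\mu(t')\le1$, this gives $\mu(t)\le\frac34$. So $\mu\le\frac34$ on all proper extensions of $r$.

Which nodes $t\supsetneq r$ can have $b_t<0$? Such a $t$ is even. If $|t|>|r|+2$ then $\mu(t^{--})\le\frac34$, so $b_t\ge0$. If $|t|=|r|+1$ then $t^*$ is a sibling of $r$ other than $r$, so $\mu(t^*)=0$ and $b_t\ge0$. The only remaining possibility is that $|t|=|r|+2$ and $\mu(t^*)>0$.

By Claim~\ref{cl:neg}, this possibility occurs along every $\xi$ with $\phi(\xi)\in S$. So $r$ is even, and whenever $S$ meets $K_{(r,j)}$ there is a $k$ with $\mu((r,j\concat k))>0$. In particular $S$ meets $K_{(r,j\concat k)}$. Starting from any $j$ such that $S$ meets $K_{(r,j)}$ and repeating this step, we obtain the required $y$.
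\end{proof}

This completes the proof of Lemma~\ref{lem:embed}, and with it the proof of Theorem~\ref{thm:main}.

\section{Smooth spaces and a Splitting Lemma} \label{sec:split}

In this section we prove Theorem~\ref{thm:dim}. The finite dimensional case is \cite[Theorem 2]{CFJ}. So let $X$ be infinite dimensional and as in the statement. By Theorem~\ref{thm:sc} it is enough to build a thin Cantor set. There is no inner product to compute with, and we replace orthogonality by the Borsuk--Ulam theorem, a device which goes back to Krein, Krasnosel'skii and Milman.

Call a non-empty finite set $F$ \emph{rigid} if $\rad G<\rad G'$ whenever $\emptyset\ne G\subsetneq G'\subseteq F$. Since $\rad$ is $1$-Lipschitz in the Hausdorff metric, small perturbations of a rigid set are rigid. A sequence $(c_n)$ is \emph{central} for $F$ if $\max_{x\in F}\|x-c_n\|\to\rad F$.

\begin{lemma} \label{lem:dual}
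Let $F$ be rigid with $|F|\ge2$. There are unit functionals $f^F_x$, for $x\in F$, with the following properties.
\begin{enumerate}
\item[(a)] For every central sequence $(c_n)$, $f^F_x$ is the unique unit functional $f$ with $f(x-c_n)\to\rad F$.
\item[(b)] Each $f^F_x$ is a linear combination of the others.
\item[(c)] The $f^F_x$ depend weak$^*$ continuously on the points of $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
The number $\rad F$ is the distance from $(x)_{x\in F}$ to the diagonal of $X^F$ in the maximum norm. By the Hahn--Banach theorem there are $g_x\in X^*$ with
\begin{equation} \label{eq:cert}
\sum_xg_x=0,\qquad\sum_x\|g_x\|\le1,\qquad\sum_xg_x(x)=\rad F.
\end{equation}
Any solution of \eqref{eq:cert} satisfies $\sum_xg_x(x-c)=\rad F$ for all $c$. It follows that $\sum_x\|g_x\|=1$ and that $\rad\{x\colon g_x\ne0\}\ge\rad F$. By rigidity no $g_x$ is zero. Put $f^F_x=g_x/\|g_x\|$, so that (b) holds.

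If $(c_n)$ is central, then the numbers $f^F_x(x-c_n)$ are at most $\rad F+o(1)$, and their average with weights $\|g_x\|$ is $\rad F$. So each of them tends to $\rad F$. If a unit functional $f$ also has $f(x-c_n)\to\rad F$, then $\|f+f^F_x\|=2$, and $f=f^F_x$ as $X^*$ is strictly convex. This proves (a), and shows that $f^F_x$ does not depend on the solution of \eqref{eq:cert}.

For (c), let $F_k\to F$ pointwise and choose a solution $(g^k_x)$ of \eqref{eq:cert} for each $F_k$. Every subsequence has a further subsequence which converges weak$^*$, and the limit $(g_x)$ is a solution for $F$. The norm is weak$^*$ lower semicontinuous and the norms in each solution sum to $1$, so $\|g^k_x\|\to\|g_x\|$ along this subsequence. Hence the normalized functionals converge to the $f^F_x$.
\end{proof}

\begin{lemma}[Splitting lemma] \label{lem:split}
Let $F$ be rigid and $x\in F$. There are arbitrarily small $v\ne0$ such that $(F\sm\{x\})\cup\{x+v,x-v\}$ is rigid.
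\end{lemma}

\begin{proof}
Let $G$ range over the non-empty subsets of $F\sm\{x\}$, and write $G(v)=G\cup\{x+v\}$. Take $\eta>0$ small. If $\|v\|=\eta$, then each $G(v)$ is rigid, and every required inequality is trivial or follows by continuity from the rigidity of $F$, except for
\begin{equation} \label{eq:split}
\rad\bigl(G\cup\{x+v,x-v\}\bigr)>\max\{\rad G(v),\rad G(-v)\}.
\end{equation}
Consider the finitely many real functions
\[
v\mapsto\rad G(v)-\rad G(-v),\qquad v\mapsto f^{G(v)}_z(v)+f^{G(-v)}_z(v)\quad(z\in G).
\]
They are odd, and continuous on the sphere $\|v\|=\eta$ by Lemma~\ref{lem:dual}(c). By the Borsuk--Ulam theorem, applied in a subspace of sufficiently large finite dimension, they have a common zero $v$ on this sphere.

Suppose \eqref{eq:split} fails for this $v$ and some $G$. Then the three radii in \eqref{eq:split} have a common value $\rho$. Let $(c_n)$ be central for $G\cup\{x+v,x-v\}$. If $X$ is reflexive we pass to a weak limit and take $(c_n)$ constant. The sequence is central for both $G(v)$ and $G(-v)$, so $f^{G(v)}_z=f^{G(-v)}_z$ for $z\in G$ by Lemma~\ref{lem:dual}(a). By the choice of $v$, these functionals vanish at $v$. By Lemma~\ref{lem:dual}(b), so does $f=f^{G(v)}_{x+v}$. Thus $f(x+\theta v-c_n)\to\rho$ for $\theta=-1,0,1$, and therefore $\|x+\theta v-c_n\|\to\rho$ for these $\theta$. This contradicts uniform convexity in the direction $v$ or, if $(c_n)$ is constant, strict convexity.
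\end{proof}

Start from a single point, and at each stage split all the current points, one after another. This produces rigid sets $F_n=\{y_s\colon s\in2^n\}$ and numbers $\eta_n\downarrow0$, where $\eta_n$ is chosen after $F_n$ and before $F_{n+1}$, such that:
\begin{itemize}
\item the balls $B(y_s,\eta_n)$, for $s\in2^n$, are pairwise disjoint, and $B(y_{s\concat i},\eta_{n+1})\subseteq B(y_s,\eta_n)$;
\item $\rad G+2\eta_n<\rad G'$ whenever $\emptyset\ne G\subsetneq G'\subseteq F_n$.
\end{itemize}
Let $C$ be the resulting Cantor set, and let $\emptyset\ne S\subsetneq S'\subseteq C$ be closed. Let $G$ and $G'$ be the sets of centers of the stage $n$ balls which meet $S$ and $S'$ respectively. For large $n$ we have $G\subsetneq G'$, and so
\[
\rad S\le\rad G+\eta_n<\rad G'-\eta_n\le\rad S'.
\]
If a ball $Q$ were tight for $C$, then $S=C\cap\partial Q$ would be a proper subset of $S'=C\cap Q$ with the same positive radius, by Lemma~\ref{lem:basic}(d). So $C$ is thin. This completes the proof of Theorem~\ref{thm:dim}.

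\begin{remark} \label{rem:renorm}
Every separable $X$ has an equivalent norm satisfying the hypotheses of Theorem~\ref{thm:dim}, by the following standard construction. Let $(z_k)$ be dense in the unit ball. Then $(\|f\|^2+\sum_k2^{-k}f(z_k)^2)^{1/2}$ is a strictly convex norm on $X^*$, and is dual to an equivalent norm $|\cdot|$ on $X$. Let $\Lambda\colon X\to\ell_2$ be bounded, linear and injective, and put $N(x)^2=|x|^2+\|\Lambda x\|^2$. Since
\[
N(y+v)^2+N(y-v)^2-2N(y)^2\ge2\|\Lambda v\|^2,
\]
$N$ is uniformly convex in every direction. The space $(X,|\cdot|)\oplus_2\ell_2$ has a strictly convex dual, and this property passes to its subspace $(X,N)$. So a separable Banach space is finite dimensional iff the game is equivalent to the perfect set game for each of its equivalent strictly convex norms.
\end{remark}

\section{Some examples and Questions} \label{sec:examples}

We first answer \cite[Question 3]{CFJ}. In that paper, $G_P(A)$ is the game played with positive homothets of a convex set $P$ in place of balls. For strictly convex $P$, a homothet $Q$ is called \emph{good} for $A$ if no smaller homothet covers the points of $A\cap\partial Q$ which are limits of $A\cap Q^\circ$. In $\R^d$, \cite[Theorem 8]{CFJ} implies that every perfect set has a good homothet. The question is whether Theorems 2 and 8 of \cite{CFJ} hold for compact, strictly convex $P\subseteq\ell_2$. Such a set has empty interior in $\ell_2$, so we understand interior, boundary and strict convexity algebraically, within its affine span.

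\begin{example} \label{ex:compact}
Let $\Lambda\colon\ell_2\to\ell_2$ be the diagonal operator with entries $2^{-n}$, and let $P=\Lambda(B(0,1))$. This is a compact, strictly convex ellipsoid. Let $C\subseteq B(0,1)$ be a thin Cantor set, and let $A=\Lambda(C)$, a Cantor set contained in $P$. Every homothet of $P$ is either disjoint from the range of $\Lambda$ or is the image of a ball. So $\II$ wins $G_P(A)$ by copying a winning strategy for $G_{\ell_2}(C)$. Also, a good homothet for $A$ would be the image of a ball which is tight for $C$, so there is none. Both theorems therefore fail for $P$.
\end{example}

In Euclidean space, if $\I$ wins on a set then $\I$ wins on a compact subset of it. This fails in $\ell_2$.

\begin{example}
Let $H$ consist of the sequences $(x_n)$ in $\omega^\omega$ for which there is a $u$ such that all $x_n$ extend $u$ and the numbers $x_n(|u|)$ are distinct. This is Borel and box-open, and its independent sets are the relatively compact sets. Let $D$ and $\pi$ be given by Theorem~\ref{thm:main}. Since $\omega^\omega$ is not $\sigma$-compact, $\I$ wins on the closed set $D$. But $\II$ wins on every compact $C\subseteq D$, because $\pi(C)$ is independent.
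\end{example}

We now drop strict convexity.

\begin{example} \label{ex:sup}
If $X=c_0$ or $X=C[0,1]$, then $\I$ wins $G_X(A)$ iff $A$ has a perfect subset. One direction is \cite[Fact 5]{CFJ}. For the other, suppose $C\subseteq B(d,\rho)$ is compact with diameter $2\rho'>0$. The pointwise infimum $m$ and supremum $M$ of $C$ belong to $X$, and so does
\[
d'=\min\bigl(\max(d,M-\rho'),\,m+\rho'\bigr).
\]
We have $M-\rho'\le d'\le m+\rho'$. From $M-\rho\le d\le m+\rho$ we get $\|d-d'\|\le\rho-\rho'$. Hence $C\subseteq B(d',\rho')\subseteq B(d,\rho)$.

Now let $w\colon2^\omega\to A$ be a continuous injection. At each round $\I$ keeps a node $s$ and plays a ball which contains $w([s])$ and has the same diameter as $w([s])$. The ball deleted by $\II$ misses a point of $w([s])$. So there is a first $s'\supsetneq s$ such that the diameter of $w([s'])$ is less than its distance from the deleted ball. The formula above, applied to $C=w([s'])$, gives a legal next move. All the moves of $\I$ contain a common point of $w(2^\omega)$. Note that this strategy involves no choices.
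\end{example}

Theorem~\ref{thm:ad} comes from combining this example with a variant of Simmons' example. As in \cite{CFJ2}, the source of indeterminacy is the failure of uniformization in $L(\R)$.

\begin{proof}[Proof of Theorem~\ref{thm:ad}]
Index the standard bases of $\ell_2$ and $c_0$ by $2^{<\omega}$. For $\xi\in2^\omega$ let $u(\xi)=\sum_n2^{-n}e_{\xi\res n}\in\ell_2$, and let $w(\xi)\in c_0$ be given by the same formula. Let $K=u(2^\omega)\times w(2^\omega)$.

We first show that $K$ is thin. Suppose $Q=B((c,d),\rho)$ is tight for $K$, and let $S=\overline{K\cap Q^\circ}\cap\partial Q$. By Lemma~\ref{lem:basic}(d), $\rad S=\rho$. Let $E\subseteq2^\omega$ be the closed set such that $u(E)$ is the projection of $S$ to $\ell_2$. Then $c$ lies in the closed convex hull of $u(E)$, since otherwise replacing $c$ by its nearest point in this hull would give a smaller ball containing $S$. So the coordinates of $c$ are non-negative, and vanish except at initial segments of members of $E$. Given any $\xi$, a member $\xi'\in E$ which agrees with $\xi$ for as long as possible therefore has $\ip{u(\xi')}{c}\ge\ip{u(\xi)}{c}$. All the $u(\xi)$ have the same norm, so the minimum of $\|u(\xi)-c\|$ over $2^\omega$ is attained at some $\xi_0\in E$.

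Choose $\eta_0$ with $(u(\xi_0),w(\eta_0))\in S$. The norm of $w(\eta_0)-d$ is attained at some coordinate, and each coordinate of $w(\eta)$ is locally constant in $\eta$. So $\|w(\eta)-d\|$ has a local minimum at $\eta_0$. Hence no point of $K$ near $(u(\xi_0),w(\eta_0))$ is in $Q^\circ$, contrary to the definition of $S$.

Now let
\[
A=\{(u(\xi),w(\eta))\colon\eta\text{ is ordinal definable from }\xi\}.
\]
For each $\xi$ the corresponding section of $A$ is wellorderable, and so is countable by $\ad$.

Consider any strategy for $\I$, with first move $Q$. Since $K$ is thin, $\II$ can delete a ball which contains $K\cap Q^\circ$ and meets $Q$. By Lemma~\ref{lem:basic}(c) the reply has the form $Q'=(1-\theta)z+\theta Q$ with $z\in Q$. The square of the Hilbert norm is a strictly convex function, so every point of $Q'\cap\partial Q$ has the same $\ell_2$ component as $z$. Thus $A\cap Q'$ is countable, and $\II$ can delete its points one at a time. So $\I$ has no winning strategy.

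Suppose $\tau$ is a winning strategy for $\II$. For each $\xi$, let $\I$ play against $\tau$ as in Example~\ref{ex:sup}, using the Cantor set $\{u(\xi)\}\times w(2^\omega)$ and balls centered in $\{u(\xi)\}\times c_0$. This defines a function $h\colon2^\omega\to2^\omega$ such that $(u(\xi),w(h(\xi)))\notin A$ for all $\xi$. Since $V=L(\R)$, $h$ is ordinal definable from some $\xi\in2^\omega$. Then so is $h(\xi)$, a contradiction.
\end{proof}

The splitting lemma uses the strict convexity of $X^*$ in an essential way, and the embedding lemma uses the inner product. We do not know whether these restrictions are needed.

\begin{question}
Does every infinite dimensional strictly convex Banach space contain a thin Cantor set?
\end{question}

\begin{question}
Does Theorem~\ref{thm:main} hold with $\ell_2$ replaced by any infinite dimensional space satisfying the hypotheses of Theorem~\ref{thm:dim}?
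\end{question}

\end{document}
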